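\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\title[Euler--Jacobi identities modulo $2$]{Classification of Euler--Jacobi identities modulo $2$ and of quadratic recurrences for partition parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, up to rescaling, exactly four nonconstant eta-quotients are congruent modulo $2$ to a theta function, and only finitely many are congruent to a finite sum of theta functions. The weight and level are unrestricted. We also determine all sets $\cK$ with $o(X/\log X)$ elements up to $X$ for which $\sum_{k\in\cK}p(n-k)$ is odd exactly along a quadratic sequence. Up to translation there are sixteen, seven of which were found by Ballantine and Merca.
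\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Let $\eta(z)=q^{1/24}\prod_{n\ge1}(1-q^n)$. Modulo $2$, the classical expansions of Euler and Jacobi read
\begin{equation}\label{EJ}
C:=\eta(24z)\equiv\sum_{(n,6)=1}q^{n^2},\qquad \Delta:=\eta(z)^{24}\equiv\eta(8z)^3\equiv\sum_{n\text{ odd}}q^{n^2},
\end{equation}
where $n$ runs over positive integers. Two further congruences of this shape are familiar from the study of $3$-core partitions (see \cite{HS}):
\begin{equation}\label{cores}
\frac{\eta(9z)^3}{\eta(3z)}\equiv\sum_{3\nmid n}q^{n^2},\qquad \frac{\eta(z)^3}{\eta(3z)}\equiv1+\sum_{3\nmid n}q^{n^2}.
\end{equation}
Each such congruence determines the parity of a partition function completely, so it is natural to ask for all of them.

An \emph{eta-quotient} is a finite product $\prod_d\eta(dz)^{r_d}$ with $r_d\in\Z$. A \emph{theta function} is a series
$$c+\sum_{n\in S}q^{an^2},$$
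where $c\in\{0,1\}$, $a$ is a positive rational number, and $S$ is a periodic set of positive integers. Two series $F,G$ are \emph{equivalent} if $F(q)\equiv G(q^r)\pmod 2$ for some positive rational $r$.

\begin{theorem}\label{four}
If an eta-quotient is congruent modulo $2$ to a nonconstant theta function, then it is equivalent to one of the four series in \eqref{EJ} and \eqref{cores}.
\end{theorem}

There are more identities if sums are allowed, for example $\eta(4z)\eta(20z)\equiv\Delta(q)+\Delta(q^5)$. However, they form no infinite family, even when the number of summands is unbounded.

\begin{theorem}\label{finite}
Up to equivalence, only finitely many eta-quotients are congruent modulo $2$ to a finite sum of theta functions.
\end{theorem}

In characteristic zero, Mersmann \cite{Me} listed the holomorphic eta-quotients of weight $1/2$, and Lemke Oliver \cite{LO} classified the eta-quotients that are theta functions. There the weight is known in advance. A congruence does not fix the weight, and indeed the quotients in \eqref{cores} have weight $1$. We bound the weight and the level together, by comparing zeros at the cusps with poles at the supersingular points in characteristic $2$.

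Our third result concerns the partition function $p(n)$, with $p(n)=0$ for $n<0$. Ballantine and Merca \cite{BM} found seven pairs $(a,b)$ for which
$$\sum_{ak+1\text{ square}}p(n-k)\ \text{ is odd}\iff bn+1\text{ is a square},$$
and conjectured that there are no others. Hong and Zhang \cite{HZ} proved this. They also classified the congruences $f_a\equiv f_bf_c$ among the series $f_a=\sum_{ak+1\text{ square}}q^k$. Both results concern this one family of series. We allow any quadratic sequence on the right, and we assume nothing about the range of summation except that it is sparse.

\begin{theorem}\label{sixteen}
Let $\cK$ be a set of integers with least element $0$ and with $o(X/\log X)$ elements up to $X$. Suppose that
$$\Big\{n:\ \sum_{k\in\cK}p(n-k)\text{ is odd}\Big\}=\{\alpha m^2+\gamma:\ m\in S\}$$
for rational numbers $\alpha>0$ and $\gamma$ and a periodic set $S$ of positive integers. Then $\cK$ and this set of $n$ are given by one of the sixteen rows of Table \ref{tab}. Conversely, every row gives such a recurrence.
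\end{theorem}

\begin{table}[ht]
\begin{tabular}{ll|lll}
$k\in\cK$ if this is a square & sum odd if this is a square & $(u,v)$ & admissible $y$ & class of $y$\\\hline
$12k+1$ & $24n+1$ & $(1,1)$ & $(y,6)=1$ & all\\\hline
$6k+1$ & $8n+1$ & $(3,1)$ & $2\nmid y$ & all\\\hline
$24k+9$ & $3n+1$ & $(1,2)$ & $3\nmid y$ & $0 \bmod 4$\\
$8k+1$ & $12n+1$ & & & $2\bmod 4$\\
$16k+1$ & $48n+1$ & & & $\pm1\bmod 8$\\
$16k+9$ & $48n+25$ & & & $\pm3\bmod 8$\\\hline
$20k+5$ or $4k+1$ & $120n+25$ & $(1,5)$ & $(y,6)=1$ & $0\bmod 5$\\
$20k+1$ & $120n+1$ & & & $\pm1\bmod5$\\
$20k+9$ & $120n+49$ & & & $\pm2\bmod5$\\\hline
$15k+10$ or $6k+4$ & $40n+25$ & $(3,5)$ & $2\nmid y$ & $0\bmod 5$\\
$15k+1$ & $40n+1$ & & & $\pm1\bmod5$\\
$15k+4$ & $40n+9$ & & & $\pm2\bmod5$\\\hline
$21k+7$ or $3k+1$ & $168n+49$ & $(1,7)$ & $(y,6)=1$ & $0\bmod 7$\\
$21k+1$ & $168n+1$ & & & $\pm1\bmod7$\\
$21k+4$ & $168n+25$ & & & $\pm2\bmod7$\\
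$21k+16$ & $168n+121$ & & & $\pm3\bmod7$
\end{tabular}
\medskip
\caption{The sixteen recurrences, in six blocks. The last three columns are used in the proof.}\label{tab}
\end{table}

The seven rows in which both constant terms equal $1$ are those of \cite{BM}. The individual congruences are elementary, and the content of the theorem is that the list is complete. Altering the quadratic sequence in finitely many places only changes $\cK$ by translates of the set of pentagonal numbers, so it gives nothing further.

These theorems do not improve the known bounds towards the Parkin--Shanks conjecture that $p(n)$ is odd half of the time. For that problem see the recent work of Wang \cite{Wa}.

In Section \ref{s2} we prove Theorem \ref{sixteen}. The idea of testing a product of theta functions at primes represented by a binary quadratic form is taken from \cite[Section 3.2]{HZ}. In Section \ref{s3} we prove Theorems \ref{four} and \ref{finite}. From now on, all series are reduced modulo $2$.

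\section{Proof of Theorem \ref{sixteen}}\label{s2}

Call a series \emph{thin} if it has $o(X/\log X)$ nonzero terms with exponent at most $X$. Put $B=\sum_{m\in S}q^{24\alpha m^2}$. Since $C^{-1}=\sum p(n)q^{24n-1}$, the displayed hypothesis of Theorem \ref{sixteen} is equivalent to
\begin{equation}\label{CB}
CB=\sum_{k\in\cK}q^{24(k-\gamma)+1}.
\end{equation}
In particular, $CB$ is thin. To each row of Table \ref{tab} we attach the series $\sum q^{uy^2/v}$, summed over the positive admissible integers $y$ in the given class.

\begin{proposition}\label{thin}
Let $B$ be a nonzero theta function without constant term. If $CB$ is thin, then $B$ is a sum of series attached to rows of a single block.
\end{proposition}

We begin with a lemma that will be used again in Section \ref{s3}.

\begin{lemma}\label{partner}
Let $d>0$ be squarefree, let $2d\mid M$, and let $T_1,T_2\subset\frac1M\Z$ have period $M$. Suppose that
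$$\sum_{0<x\in T_1}\ \sum_{0<b\in T_2}q^{x^2+db^2}$$
is thin. Let $\beta=x+b\sqrt{-d}$ with $xb\ne0$, $|x|\in T_1$ and $|b|\in T_2$. Then $K=\Q(\sqrt{-d})$ contains an element $\lambda\neq\pm1$ of norm $1$, which is a unit at all primes not dividing $M$, such that $\lambda\beta=x'+b'\sqrt{-d}$ with $|x'|\in T_1$ and $|b'|\in T_2$.
\end{lemma}

\begin{proof}
Call an element satisfying the hypotheses on $\beta$ a \emph{solution}. The coefficient of $q^\nu$ counts the solutions of norm $\nu$ up to sign and conjugation. Write $(\beta)=\mathfrak c\mathfrak a$, where $\mathfrak c$ is supported on the primes dividing $M$ and $\mathfrak a$ is prime to $M$.

We use Hecke's theorem on primes in ray classes and sectors \cite{He}. For any $j\geq1$ and $\epsilon>0$, it provides $\gg X/\log X$ split prime ideals $\mathfrak q\nmid M$ of norm at most $X$ such that
$$\mathfrak q=\xi\mathfrak a,\qquad \xi\equiv1\pmod{M^j},\qquad|\arg\xi|<\epsilon.$$
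For large $j$ and small $\epsilon$, each $\beta\xi$ is a solution, and $(\beta\xi)=\mathfrak c\mathfrak q$. Since the series is thin, the coefficient at the norm of some $\beta\xi$ is even. Hence there is a solution $\beta'$ of the same norm, different from $\pm\beta\xi$ and their conjugates. Conjugating if necessary, we may assume that $\mathfrak q\mid\beta'$.

Then $\lambda=\beta'/(\beta\xi)\ne\pm1$ has norm $1$ and is a unit away from $M$. Its valuations at the primes dividing $M$ are bounded in terms of $M$ and $\mathfrak c$. So $\lambda$ lies in a finite set independent of $j$ and $\epsilon$. We may therefore choose $j$ and $\epsilon$ at the outset so that $\lambda\beta\equiv\beta'\pmod{M\Z[\sqrt{-d}]}$, and so that each nonzero coordinate of $\lambda\beta$ has the same sign as that of $\beta'$. The lemma follows by periodicity.
\end{proof}

\subsection{A bound on $d$.}
To prove Proposition \ref{thin}, write $B=\sum_{0<b\in T}q^{db^2}$, where $d$ is squarefree, $T\subset\frac1M\Z$ has period $M$, and $6d\mid M$. Call $\beta=x+b\sqrt{-d}$ \emph{good} if $x$ is an integer prime to $6$ and the norm $\nu=x^2+db^2$ satisfies
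\begin{equation}\label{good}
\ord_2\nu\le3,\qquad\ord_3\nu\le1,\qquad\ord_\ell\nu\le0\quad\text{for all primes }\ell\ge5\text{ dividing }M.
\end{equation}
For fixed $b$, every reduced class modulo $12$ contains an $x$ for which $\beta$ is good. Indeed, \eqref{good} excludes at most one of the two lifts of the class modulo $8$, one of its three lifts modulo $9$, and two classes modulo each $\ell$.

Let $\beta$ be good with $0<|b|\in T$. Take $\lambda,x',b'$ from Lemma \ref{partner}, so that $x'$ is an integer prime to $6$. Then
$$\Tr\lambda=\frac{2(xx'+dbb')}{\nu},\qquad db^2=\nu-x^2,\qquad db'^2=\nu-x'^2.$$
The trace is integral at primes not dividing $M$. Let $\ell\mid M$. If $\ord_\ell\nu\le0$, then $db^2$ and $db'^2$, and hence $dbb'$, have valuation at least $\ord_\ell\nu$. So the trace is integral at $\ell$. If $\ord_\ell\nu>0$, then $\ell\in\{2,3\}$, and $xx'$ and $dbb'$ are $\ell$-adic units. Their sum is even when $\ell=2$, so in both cases \eqref{good} gives $\ord_\ell\Tr\lambda\ge-1$.

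It follows that $\Tr\lambda=\pm t/6$ for an integer $0\le t\le11$, and $d$ is the squarefree part of $144-t^2$:
$$\begin{array}{c|cccccccccccc}t&0&1&2&3&4&5&6&7&8&9&10&11\\\hline d&1&143&35&15&2&119&3&95&5&7&11&23\end{array}$$
Thus $d$ determines $\lambda$ up to sign and conjugation. With $w=b\sqrt{d(144-t^2)}$, one of the two numbers
\begin{equation}\label{two}
\frac{tx-w}{12},\qquad\frac{tx+w}{12}
\end{equation}
is an integer prime to $6$. If $t\ne0$, only one of them is, because their sum is not an even integer.

Now fix $b$ and vary $x$. If $(t,6)=1$, then $tx$ takes four values modulo $12$, which cannot all be $\pm w$. If $t=2$ or $10$, take $x\equiv1$ and $x\equiv7\pmod{12}$. Divisibility by $3$ forces the same sign in \eqref{two} both times. The two numerators then differ by $4$ modulo $8$, so they are not both odd multiples of $12$. This leaves $t=0,3,4,6,8,9$. In other words, $d=uv$ for one of the six pairs $(u,v)$ in Table \ref{tab}, and
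$$\lambda=\pm\frac{v-u\pm2\sqrt{-d}}{u+v}.$$

\subsection{The support of $B$.}
Put $y=vb$ and $Y=\{\pm vb:0<b\in T\}$, so that $B=\sum_{0<y\in Y}q^{uy^2/v}$. Multiplication by a suitable $\lambda$, followed by conjugation, becomes the reflection
\begin{equation}\label{sigma}
\sigma(x,y)=\Big(x-\frac{2u(x+y)}{u+v},\ y-\frac{2v(x+y)}{u+v}\Big),
\end{equation}
which preserves $\nu=x^2+uy^2/v$. We have shown the following for good $(x,y)$ with $y\in Y$.
\begin{enumerate}
\item[(a)] The first coordinate of $\sigma(x,y)$ or of $\sigma(x,-y)$ is an integer prime to $6$.
\item[(b)] If $\sigma(x,y)=(x',y')$ and $x'$ is an integer prime to $6$, then $y'\in Y\cup\{0\}$.
\end{enumerate}
For (b) we use the uniqueness of the sign in \eqref{two} when $t\ne0$. When $t=0$, both signs give the same $y'$.

\begin{proof}[Proof of Proposition \ref{thin}]
We first show that every $y\in Y$ is an admissible integer. In the six blocks, in the order of Table \ref{tab}, statement (a) gives
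$$\pm y=x',\quad\pm3y=x+2x',\quad\pm2y=x-3x',\quad\pm y=2x-3x',\quad\pm3y=x-4x',\quad\pm y=3x-4x',$$
with $x$ and $x'$ prime to $6$. This proves the claim when $u=1$. When $u=3$, it shows that $3y$ is an odd integer and that the sign is determined by $x\bmod4$. If $3y$ were prime to $3$, we could choose $x\bmod 3$ so that $3\mid x'$. Hence $y$ is an odd integer.

Next, let $y,y'$ be nonzero admissible integers satisfying
\begin{equation}\label{link}
y'\equiv4-3y\ (\mathrm{mod}\ 8)\ \text{ if }v=2,\qquad y'\equiv y\ (\mathrm{mod}\ v)\ \text{ if }v=5,7,\qquad3\nmid y+y'\ \text{ if }u=3.
\end{equation}
These conditions are symmetric in $y$ and $y'$. The equation $\sigma(x,y)=(x',y')$ determines $x$ and $x'$. In the six blocks, $x$ equals
$$-y',\quad y-2y',\quad-\frac{y+3y'}4,\quad-\frac{2y+3y'}5,\quad-\frac{y+4y'}5,\quad-\frac{3y+4y'}7,$$
and $x'$ is obtained by exchanging $y$ and $y'$. By \eqref{link}, both are integers prime to $6$. The common norm of $(x,y)$ and $(x',y')$ is
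$$\nu=\frac{(u+v)Q}{4v^2},\qquad Q=(u+v)(y^2+y'^2)+2(v-u)yy'.$$

We check the conditions \eqref{good}. For $(u,v)=(1,2)$ and $(1,5)$ we have $3\nmid Q$, so $\ord_3\nu=1$. For $(3,5)$ and $(1,7)$ we have $Q\equiv4\pmod 8$, so $\ord_2\nu=3$. The remaining conditions at $2$ and $3$ are immediate from $\nu=x^2+uy^2/v$. For fixed $y$, the condition at a prime $\ell\ge5$ with $\ell\ne v$ excludes at most two classes of $y'$ modulo $\ell$. The condition at $\ell=v\geq5$ is automatic if $\ell\nmid y$. If $\ell\mid y$, it says that $\ell\nmid x$, which excludes one of the $\ell$ possible classes of $y'$ modulo $\ell^2$. When all these conditions hold, (b) shows that $y\in Y$ if and only if $y'\in Y$.

Let $m=8$ if $v=2$, and $m=v$ otherwise. Suppose that $y_1\equiv y_2\pmod m$ are nonzero and admissible. By the Chinese remainder theorem, a single $y'$ satisfies all the conditions above for both $y_1$ and $y_2$. Hence membership of a nonzero admissible $y$ in $Y$ depends only on $y\bmod m$. The resulting set of classes is stable under $y\mapsto-y$, and also under $y\mapsto4-3y$ when $v=2$. The orbits of these maps are exactly the classes listed in Table \ref{tab}.
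\end{proof}

\subsection{The sixteen recurrences.}
\begin{proof}[Proof of Theorem \ref{sixteen}]
The exponents of $B$ in \eqref{CB} are all congruent modulo $24$. If the second column of a row is $bn+e$, then the attached series has exponents $24(n+e/b)$, where $bn+e$ is a square. Within a block, the numbers $e/b$ are distinct modulo $1$. By Proposition \ref{thin}, $B$ is therefore attached to a single row. It remains to compute $CB$ for each row.

In the first two rows we have $B=C$ and $B=C^3$ by \eqref{EJ}. So $CB$ is $C(q^2)$ or $C(q^4)$, as required.

In the other rows, put $(g,h)=(3,3)$ if $3\mid u+v$, and $(g,h)=(2,4)$ if $u+v=8$. Let $L$ be the set of $(x,y)\in\Z^2$ such that $h\mid x+y$, $x$ is prime to $6/g$, and $y$ satisfies the conditions of the row other than $g\nmid y$. Let $L_0\subset L$ be the subset on which $g\mid x$. If $x$ and $y$ are prime to $g$, then exactly one of $x\pm y$ is divisible by $h$. Therefore
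$$CB=\sum_{L/\pm1}q^{x^2+uy^2/v}+\sum_{L_0/\pm1}q^{x^2+uy^2/v}.$$
By \eqref{sigma}, the involution $\sigma$ preserves $L$. The involution $(x,y)\mapsto(x,-y)$ preserves $L_0$. Only their fixed points contribute modulo $2$. The fixed points of $\sigma$ on $L/\pm1$ satisfy $y=-x$ or $uy=vx$. Summing over $x>0$, we obtain
$$CB=\sum_{(x,-x)\in L}q^{(u+v)x^2/v}+\sum_{(x,vx/u)\in L}q^{(u+v)x^2/u}+\sum_{(x,0)\in L_0}q^{x^2}.$$
The first sum gives the entries $16k+c$, $20k+c$, $15k+c$ and $21k+c$ in the first column. The second gives $8k+1$, $4k+1$ and $3k+1$. The third gives $24k+9$ and $6k+4$. In view of \eqref{CB}, both directions of the theorem follow.
\end{proof}

\section{Proof of Theorems \ref{four} and \ref{finite}}\label{s3}

For odd $d$ write $\Delta_d=\Delta(q^d)$. By \eqref{EJ},
\begin{equation}\label{C}
C=\Delta+\Delta_9,\qquad C^3=\Delta_3.
\end{equation}
The third row of Table \ref{tab} says that $C\sum_{3\nmid n}q^{8n^2}=\Delta_9$. Together with \eqref{C}, this proves \eqref{cores}.

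For odd $N$, let $K_N\subset\F_2((q))$ be the function field of $X_0(N)$ over $\F_2$. Since $j=1/\Delta$, we have $K_1=\F_2(\Delta)$. We use the following standard facts \cite{Ig,KM}.
\begin{enumerate}
\item[(i)] The curves $X_0(N)$ and $X_1(N)$ have smooth, geometrically connected reductions modulo $2$. The extension $K_N/K_1$ is separable, of the same degree as in characteristic zero. Its embeddings over $K_1$ are the reductions of the expansions $g(z)\mapsto g(\gamma z)$ for $\gamma\in\Gamma_0(N)\backslash\mathrm{SL}_2(\Z)$. For $d\mid N$, the function $\Delta_d/\Delta\in K_N$ has zeros and poles only at cusps.
\item[(ii)] On $X_1(N)$ with $N\ge5$, the Hasse invariant has weight $1$ and $q$-expansion $1$. Its zeros are the supersingular points, and they are simple.
\end{enumerate}

Call a place of an algebraic extension of $K_1$ \emph{supersingular} if it lies above the pole of $\Delta$. We normalize pole orders at these places so that $\Delta$ has a pole of order $1$. Let $\|g\|$ be the largest pole order of $g$ at such a place. Since the Hasse invariant has weight $1$ and the discriminant has weight $12$, (ii) gives:
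\begin{enumerate}
\item[(iii)] A nonconstant function on $X_1(N)$ whose poles are all supersingular has $\|g\|\ge1/12$. Equality holds if $g$ is the reduction of a modular form of weight $1$ on $\Gamma_1(N)$.
\end{enumerate}

Throughout the section, $F$ is an eta-quotient that is congruent to a nonconstant finite sum of theta functions. Replacing $z$ by $24z$ and using \eqref{C}, we may assume that $F\in K_N$ for some odd $N$. The field $\F_2((q))$ is separable over $K_N$, so an element of $K_N$ that is a square in $\F_2((q))$ is a square in $K_N$. After extracting square roots we may therefore assume that
\begin{equation}\label{normal}
F=\prod_{d\mid N}\Delta_d^{\rho_d}\in K_N\ \text{ is not a square},\qquad3\rho_d\in\Z[\tfrac12].
\end{equation}
Put $w=\sum\rho_d$. By (i), $F$ has pole order $w$ at every supersingular place, and its other zeros and poles are cusps.

\subsection{A decomposition of $F$.}
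Sorting the exponents by their $2$-adic valuation, write
\begin{equation}\label{shells}
F=c_0+\sum_{i\ge0}G_i^{2^i},
\end{equation}
where $c_0\in\F_2$ and each $G_i$ has only odd exponents. Then $G_0\neq0$. The derivation $D=q\,d/dq$ preserves $K_N$, since $D\Delta=\Delta$. The $G_i$ are computed by
\begin{equation}\label{rec}
F_0=F,\qquad G_i=DF_i,\qquad F_{i+1}^2=F_i+G_i,
\end{equation}
so they all lie in $K_N$.

\begin{proposition}\label{decomp}
For each $i$ there is a finite set $\cD_i$ of odd positive integers such that $G_i=\sum_{d\in\cD_i}\Delta_d$.
\end{proposition}

\begin{proof}
Write $G_i=\sum a(n)q^n$. For squarefree $t$, the sequence $a(tn^2)$ is periodic in $n$, and it vanishes for all but finitely many $t$. Let $\ell\nmid2N$ be a prime dividing none of these $t$.

For $g\in K_N$, the $\ell+1$ embeddings of $K_{N\ell}$ over $K_N$ send $g(q^\ell)$ to itself and to the series $g(\zeta q^{1/\ell})$ with $\zeta^\ell=1$. Taking the trace of $G_i(q^\ell)$ gives
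$$H=G_i(q^\ell)+\sum a(\ell n)q^n\in K_N.$$
If $\ell n=tm^2$, then $\ell\mid n$. So $H=H_1(q^\ell)$ for a power series $H_1$.

We now show that $H=0$, which is an instance of the Atkin--Lehner lemma in positive characteristic (cf.\ \cite{OR}). The characteristic polynomial of $H(q^\ell)\in K_{N\ell}$ over $K_N$ is $(X-H(q^\ell))(X-H_1)^\ell$. It is a power of an irreducible polynomial, so all its roots have the same multiplicity. Hence $H_1(q^{\ell^2})=H_1(q)$, and $H$ is constant. Its exponents are odd, so $H=0$.

It follows that
\begin{equation}\label{hecke}
a(\ell^2n)=a(n)\quad\text{for all }n.
\end{equation}
By Dirichlet's theorem, $a(tn^2)$ depends only on the greatest common divisor of $n$ and a period. For odd $n$, it is thus a finite sum of indicator functions of conditions $m\mid n$ with $m$ odd. Each of these contributes $\Delta_{tm^2}$.
\end{proof}

\subsection{A bound at the cusps.}
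We enlarge $N$ freely, so that it is divisible by the finitely many indices $d$ under consideration. Each coset in (i) contains a matrix with bottom row $(c,h)$, where $c\mid N$. The corresponding embedding sends
\begin{equation}\label{cusp}
\Delta_d\longmapsto\Delta\big(\zeta_d\,q^{o_d(c)}\big),\qquad o_d(c)=\frac{\gcd(c,d)^2}{d}.
\end{equation}
Here $\zeta_d$ is the reduction of $\exp(2\pi i b/e)$, where $a=\gcd(c,d)$, $e=d/a$ and $(c/a)b\equiv h\pmod e$. Hence the image of $F$ has order
$$f(c)=\sum_d\rho_d\,o_d(c)$$
in $q$. The key point is that this order does not depend on $h$.

\begin{proposition}\label{orders}
For every $i\ge0$, $d\in\cD_i$ and $c\mid N$, we have $0\le f(c)\le2^io_d(c)$.
\end{proposition}

\begin{proof}
The embeddings commute with $D$, and their exponents have odd denominators. By \eqref{rec}, the image of $G_i^{2^i}$ therefore consists of those terms of the image of $F$ whose exponents have $2$-adic valuation $i$. These exponents are positive by Proposition \ref{decomp}, so $f(c)\ge0$. For the upper bound, it suffices to find $h$ for which the image of $G_i$ has order exactly $o=\min_{d\in\cD_i}o_d(c)$.

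Let $\cD'\subset\cD_i$ be the set on which the minimum is attained. We need $\sum_{d\in\cD'}\zeta_d\ne0$. For every prime $\ell$,
\begin{equation}\label{local}
\ord_\ell o_d(c)=\ord_\ell c-|\ord_\ell d-\ord_\ell c|.
\end{equation}
So $k_\ell=|\ord_\ell d-\ord_\ell c|$ is the same for all $d\in\cD'$. We have $\ord_\ell e=k_\ell$ if $\ord_\ell d>\ord_\ell c$, and $\ord_\ell e=0$ otherwise. In particular, $d\in\cD'$ is determined by the set of primes dividing $e$. The Chinese remainder theorem gives
$$\zeta_d=\prod_{\ell\mid e}z_\ell,\qquad z_\ell=\exp\big(2\pi i\,h\,\overline{m}_\ell/\ell^{k_\ell}\big),\qquad m_\ell=\frac{ce}{a\ell^{k_\ell}}=\frac{c}{o\,\ell^{k_\ell}},$$
where the bar denotes the inverse modulo $\ell^{k_\ell}$. Note that $z_\ell$ does not depend on $d$.

Thus $\sum_{d\in\cD'}\zeta_d$ is a nonzero polynomial of degree at most one in each $z_\ell$. As $h$ runs over the integers prime to $N$, the $z_\ell$ run independently over the primitive $\ell^{k_\ell}$-th roots of unity. Since $\ell$ is odd, each takes at least two values in $\overline\F_2$. So the polynomial is nonzero for some $h$.
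\end{proof}

Write $\E$ for the average over the cosets in (i).

\begin{lemma}\label{avg}
Let $d,d'\mid N$, put $m=dd'/\gcd(d,d')^2$, and let $\tau$ be the divisor function. Then
$$\E\,o_d=1,\qquad\E\sqrt{o_do_{d'}}\le\frac{\tau(m)}{\sqrt m}.$$
If $\ord_\ell m=2k$ is even, then also $\E\min(o_d,o_{d'})\le\ell^{-k}$.
\end{lemma}

\begin{proof}
The cosets correspond to the points $(c:h)$ of $\mathbb P^1(\Z/N\Z)$, so the valuations $s=\ord_\ell c$ at different primes are independent. Let $n=\ord_\ell N\geq1$. The value $s$ has probability $\omega_s\ell^{-s}$, where $\omega_0=\omega_n=\frac{\ell}{\ell+1}$ and $\omega_s=\frac{\ell-1}{\ell+1}$ for $0<s<n$. By induction,
$$\sum_{s\le r}\omega_s\ell^{s-r}=\frac\ell{\ell+1}\quad(0\le r<n),\qquad\sum_{s\ge r}\omega_s\ell^{r-s}=\frac\ell{\ell+1}\quad(0<r\le n).$$
By \eqref{local}, the factor of $\E\,o_d$ at $\ell$ is $\sum_s\omega_s\ell^{-|s-r|}=1$, where $r=\ord_\ell d$. In the same way, the factor of $\E\sqrt{o_do_{d'}}$ is $\big(1+k'\frac{\ell-1}{\ell+1}\big)\ell^{-k'/2}$, where $k'=\ord_\ell m$.

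For the last claim, let $r'=\ord_\ell d'$ and average first over the primes other than $\ell$. Since the minimum is concave, we get
$$\E\min(o_d,o_{d'})\le\sum_s\omega_s\min\big(\ell^{-|s-r|},\ell^{-|s-r'|}\big)=\ell^{-k}\sum_s\omega_s\ell^{-|s-(r+r')/2|}=\ell^{-k}.\qedhere$$
\end{proof}

By Proposition \ref{orders}, all poles of $F$ are supersingular. Since $\cD_0$ is nonempty, (iii) and Lemma \ref{avg} give
\begin{equation}\label{weight}
\frac1{12}\le w=\E f\le1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{finite}]
Fix $d_0\in\cD_0$. Let $d\in\cD_i$ with $i\le3$, and put $m=dd_0/\gcd(d,d_0)^2$. Proposition \ref{orders} gives $f\le\sqrt{8\,o_do_{d_0}}$, so
$$\frac1{12}\le\frac{\sqrt8\,\tau(m)}{\sqrt m}.$$
Hence $m$ is bounded by an absolute constant. There are therefore only finitely many possibilities for the tuple $(\cD_i/d_0)_{0\le i\le3}$.

Suppose that $F$ and $F'$, with base points $d_0$ and $d_0'$, give the same tuple. Then $F(q^{d_0'})$ and $F'(q^{d_0})$ have the same $G_0,\dots,G_3$ in \eqref{shells}. So their sum is $R^{16}$, with $R\in K_{N'}$ for some odd $N'$. All poles of $R$ are supersingular, and \eqref{weight} gives $\|R\|\le1/16$. By (iii), $R$ is constant. Each tuple thus arises from at most two equivalence classes.
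\end{proof}

\subsection{A single theta function.}
Let $\theta=\sum_{n\ge1}q^{n^2}$, so that $D\theta=\theta^4+\theta=\Delta$. Put $A=\theta+\theta^2$, so that $A^2+A=\Delta$.

\begin{lemma}\label{dlog}
The series $DF/F$ is a constant plus a finite sum of series $A(q^d)$ with $d$ odd. In particular, it is thin, and $\|DF\|\le w+\frac12$.
\end{lemma}

\begin{proof}
Let $E=\prod(1-q^n)$. The sum of the divisors of $n$ is odd exactly when $n$ is a square or twice a square, so $DE/E=A$. By \eqref{normal}, $F$ is a power of $q$ times $\prod E(q^d)^{24\rho_d}$. It suffices to show that every $24\rho_d$ is an integer. If not, take the least $s\ge1$ for which all the numbers $r_d=2^s\cdot24\rho_d$ are integers. Some $r_d$ is odd, and the logarithmic derivative of the square $F^{2^s}$ gives $\sum r_dA(q^d)=0$. The least $d$ with $r_d$ odd contradicts this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
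Now $F=c_0+\sum_{n\in S}q^{tn^2}$, with $t$ squarefree and $S$ periodic. Since $F$ is not a square, $t$ is odd. Equation \eqref{hecke} holds for every $i$ and every prime $\ell\nmid2Nt$. So $F$ is a constant plus a finite sum of series $\theta(q^{tm^2})$.

Let $V$ be the span of the series $\theta(q^t)+\theta(q^{tm^2})$ with $m$ odd. Every nonzero $s\in V$ has $\|s\|=1/12$. To see this, sum $q^{|\xi|^2}$ over those $\xi\in\Z[e^{2\pi i/3}]$ whose trace is congruent to one of $1,\dots,(m-1)/2$ modulo $m$. This is a modular form of weight $1$ on $\Gamma_1(3m^2)$. Pairing $\xi$ with $\bar\xi$ shows that it reduces to $\theta(q)+\theta(q^{m^2})$, so (iii) applies. On the other hand, $\|\theta(q^t)\|=1/4$, because $\theta^4+\theta=\Delta$.

We can write $F$ as a finite sum
$$F=c_0+\sum_{i\ge0}\big(s_i+\epsilon_i\theta(q^t)\big)^{4^i},\qquad s_i\in V,\quad\epsilon_i\in\F_2.$$
The nonzero terms $s_i^{4^i}$ and $\theta(q^t)^{4^i}$ have the pairwise distinct sizes $4^i/12$ and $4^i/4$. So $w$ is the largest size that occurs. By \eqref{weight}, we have $w\in\{\frac1{12},\frac14,\frac13,1\}$.

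Next, $DF=s^4+s$ with $s=s_0+\epsilon_0\theta(q^t)$, and $|\cD_0|\equiv\epsilon_0\pmod2$. If $\epsilon_0=1$, then $\|DF\|=1$, and Lemma \ref{dlog} forces $w=1$. Thus $w\ne\frac14$, and $|\cD_0|$ is even when $w<1$. Finally, Proposition \ref{orders} and Lemma \ref{avg} show that
\begin{equation}\label{spread}
\ell^k\le1/w\qquad\text{whenever }d,d'\in\cD_0\text{ and }\ord_\ell(d/d')=2k.
\end{equation}

\textbf{Case 1}: $w=1$. For $d\in\cD_0$ we have $f\le o_d$, and the averages agree. So $F/\Delta_d$ has no zeros or poles, and $F=\Delta_d$.

\textbf{Case 2}: $w=\frac13$. The ratios of elements of $\cD_0$ are squares, so \eqref{spread} gives $\cD_0=\{d,9d\}$. By \eqref{C}, we have $G_0^3=\Delta_{3d}$. Hence $f\le o_{3d}/3$, and again the averages agree. So $F^3=\Delta_{3d}$ and $F=C(q^d)$.

\textbf{Case 3}: $w=\frac1{12}$. Here $F=c_0+s$ with $s\in V$, and $DF/F=F^3+1$. By Lemma \ref{dlog}, $s^3$ is thin. After rescaling, write
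$$s=\sum_{m\in\mathcal M}\theta(q^{m^2})=\sum_{0<n\in T}q^{n^2},$$
where $\mathcal M$ is a finite set of odd positive integers with greatest common divisor $1$, and $T$ is the set of integers divisible by an odd number of elements of $\mathcal M$. By \eqref{spread}, every $m\in\mathcal M$ divides $M_0=9\cdot5\cdot7\cdot11$. So membership of $n$ in $T$ depends only on $\gcd(n,M_0)$. For each prime $\ell$, the least element of $\mathcal M$ prime to $\ell$ lies in $T$. We must show that $T=\{n:3\nmid n\}$.

Apply Lemma \ref{partner} to $s^3=s(q)s(q^2)$, with $d=2$ and $M=2M_0$. In $\Q(\sqrt{-2})$, the prime $2$ ramifies, $5$ and $7$ are inert, and $3$ and $11$ split. Take nonzero $x,y\in T$ with $11\nmid x^2+2y^2$. Then the element $\lambda\ne\pm1$ is a unit away from $3$. This has two consequences. First, $3$ must divide $x^2+2y^2$. Second, if $x\equiv y\pmod9$ and $3\nmid y$, then $3$ divides $x^2+2y^2$ exactly once. In that case $\lambda=\pm(1+2\sqrt{-2})/3$, and so
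\begin{equation}\label{step}
x'=\frac{x-4y}3\in T.
\end{equation}

Suppose that $T$ contains a multiple of $3$. Take any nonzero $x,y\in T$ with $3\nmid x$ and $3\mid y$. Unless $11$ divides both, we can arrange that $11\nmid x^2+2y^2$ without changing $\gcd(x,M_0)$ or $\gcd(y,M_0)$. This contradicts the first consequence. So $11$ divides every element of $T$, which is false. Hence all elements of $T$ are prime to $3$. For $n$ prime to $3$, membership in $T$ depends only on the set $\Pi(n)$ of primes in $\{5,7,11\}$ that divide $n$.

Let $x,y\in T$ with $11\nmid y$. Without changing $\Pi(x)$, we may assume that $x\equiv y$ modulo $9$ and modulo each of $5,7,11$ that does not divide $xy$. Then \eqref{step} gives $x'\in T$ with $\Pi(x')=\Pi(x)\cap\Pi(y)$. Repeating this, we find $y\in T$ with $\Pi(y)=\emptyset$.

Finally, let $\Pi_0\subset\{5,7,11\}$ be arbitrary. Choose $x\equiv4y$ modulo the primes in $\Pi_0$, and $x\equiv y$ modulo $9$ and modulo the remaining primes in $\{5,7,11\}$. Then $x\in T$ and $11\nmid x^2+2y^2$. So \eqref{step} gives $x'\in T$ with $\Pi(x')=\Pi_0$. Therefore $T=\{n:3\nmid n\}$, and $F$ is equivalent to one of the two series in \eqref{cores}.
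\end{proof}

\end{document}
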